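# A short proof that strongly irreducible surfaces with boundary are almost normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachman showed that a quasi-strongly irreducible Heegaard surface, possibly with boundary, is isotopic to an almost normal surface. We give a proof that minimises a single integer and uses only general position and Alexander's theorem. It works in every triangulation and does not need Bachman's third type of exceptional piece.

## 1. Introduction

We work in the PL category. Throughout, $M$ is a compact, connected, orientable, irreducible 3-manifold with a triangulation $T$, in which simplices may be glued to themselves. We write $T^i$ for the $i$-skeleton.

A surface is *normal* if it meets each tetrahedron in triangles and quadrilaterals. It is *almost normal* if this holds except for exactly one piece, which is either an octagon or two normal discs joined by a tube parallel to an edge.

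We prove the main theorem of Bachman's paper [B1, Corollary 8.9]. The definitions are recalled in §5.

**Theorem 1.** *If $M\ne S^3$, every quasi-strongly irreducible Heegaard or $\partial$-Heegaard surface in $M$ is isotopic to an almost normal surface. In particular, so is every strongly irreducible one.*

Two conventions need comment. The sphere $S^3$ is also excluded in [B1, Theorem 6.3], on which Bachman's proof rests. We take $\partial_-M$ to be a union of components of $\partial M$, as it is for height functions that are Morse or constant on each boundary component. With no condition on $\partial_-M$ the statement is false (§6).

### Previous proofs

For closed surfaces the theorem is due to Rubinstein [R] and Stocking [St]. King [K] gave a shorter proof, using thin position, Kneser finiteness and Scharlemann's no-nesting lemma. Another proof is in [B2].

For surfaces with boundary, Bachman [B1] uses thin position for the 1-skeleton and Scharlemann's local detection theorem [Sc]. He needs a special triangulation, and he allows a third exceptional piece: two discs joined by a band along $\partial M$. Wilson [W] treats bridge surfaces in suitable triangulations, and Johnson [J] gives an axiomatic approach to such results.

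The simplest proof I know for surfaces with boundary in an arbitrary triangulation is by Bachman, Derby-Talbot and Sedgwick [BDS]. They assume that $\partial M$ is incompressible and that the surface is both strongly irreducible and $\partial$-strongly irreducible. Their proof uses disc complexes and has three stages:

1. a lexicographic thin position argument for $T^1$;
2. a sweepout, with an analysis of saddles, for $T^2$;
3. a classification of the resulting pieces in each tetrahedron.

### What is new

The proof below has no lexicographic complexity, no disc complexes and no classification of compressible pieces. It uses no results on normal spheres and no earlier theorems about strongly irreducible splittings.

The main simplification is Lemma 6. We discard everything outside a neighbourhood of $T^2$ and *one* disc. At most one tube survives, and it is parallel to an edge by construction. Multiple and knotted tubes therefore never have to be ruled out.

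The statement is also stronger than Bachman's, since $T$ is arbitrary and no band is needed.

Several ingredients are borrowed. The moves of §2, the finger moves and the three kinds of pairs of discs are in [BDS]; see also [J]. Flattening is a variant of Haken's normalisation and King's cutting operation. Lemma 5 is a form of the octagon argument of Rubinstein and Thompson [T]. The overall scheme resembles Newman's diamond lemma [N].

### The relative theorem

Let $H$ be a co-oriented, properly embedded surface. A *gap* of $H$ is a segment of an edge between two consecutive points of $H$. A *terminal disc* is one of the following:

- a compressing disc for $H$;
- a disc $D$ with $\partial D=\alpha\cup g$, where $\alpha=D\cap H$ is an arc and $g=D\cap\partial M$ is a gap.

The *trace* of a disc is its intersection with $H$. The trace of a terminal disc has *sign* $+$ or $-$, according to the side of $H$ on which the disc is attached.

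**Theorem 2.** *Let $H$ be connected, with normal (possibly empty) boundary, and not contained in a ball in $\operatorname{int}M$. Suppose that*

$(*)$ *$H$ has terminal discs on both sides, and any two traces of opposite sign meet in the interior of $H$.*

*Then $H$ is isotopic rel boundary to an almost normal surface.*

Sections 2–4 prove Theorem 2. **We assume there, for a contradiction, that no such almost normal surface exists.**

## 2. Moves

A *position* is the image of $H$, with its co-orientation, under an ambient isotopy fixed on $\partial M$. We require it to miss the vertices and to be transverse to the edges. Every position satisfies $(*)$, and none is a sphere.

The *weight* of a position $S$ is $|S\cap T^1|$. We call $S$ *generic* if it is also transverse to the faces. A *level isotopy* is an isotopy through positions. A *normal isotopy* is one that preserves every simplex.

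We use two kinds of embedded *discs of $S$*:

- A *surgery disc* $D$ misses $T^1\cup\partial M$, and $D\cap S=\partial D$.
- An *edge disc* $D$ has $\partial D=\alpha\cup g$, where $\alpha=D\cap S$ is an arc and $g=D\cap(T^1\cup\partial M)$ is a gap.

Such a disc is *small* if it misses $T^2$ except in its gap, so that it lies in one tetrahedron. Any disc can be made small by a level isotopy. We shrink a surgery disc towards a point. We shrink an edge disc to a thin strip along its gap and turn the strip into one tetrahedron.

Each disc $D$ defines a *move*, with result $S/D$:

- If $D$ is terminal, $S/D$ is the symbol $+$ or $-$ given by its side.
- If $D$ is a surgery disc whose boundary bounds a disc $d\subset S$, we *discard* $d$ and replace it by a copy of $D$. The sphere $d\cup D$ bounds a ball, which cannot contain $S$. So this move is an isotopy across that ball, and $S/D$ is a position.
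- If $D$ is an edge disc whose gap is not in $\partial M$, we push $S$ across $D$. This lowers the weight by 2.

Give the two signs weight $-1$. Then no move increases weight. Let $\Gamma$ be the graph whose vertices are the two signs and the level isotopy classes of positions, with an edge joining $S$ to each $S/D$.

**Lemma 1.** *The two signs are joined by a path in $\Gamma$.*

*Proof.* Take a position $S$ and a terminal disc $D$ on either side, in general position. If an edge crosses the interior of $D$, push a finger of $S$ along an arc in $D$ just past the crossing point. This is the inverse of a move along an edge disc, and it removes the crossing. When no crossings remain, $D$ defines a move to its sign. So $S$ is joined to both signs. ∎

Let $w\ge0$ be the least integer such that the signs are joined through vertices of weight at most $w$. From now on all positions have weight at most $w$.

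Call a vertex *low* if its weight is less than $w$. For low $X$, let $[X]$ be its component in the subgraph spanned by the low vertices. By the choice of $w$,
$$[+]\ne[-].$$
We will extend $X\mapsto[X]$ to the vertices of weight $w$ so that it is unchanged by all moves. That will be the contradiction.

**Lemma 2.** *Let $D,E$ be discs of $S$ that are disjoint away from $T^1$. If $S/D$ and $S/E$ are low, then $[S/D]=[S/E]$.*

*Proof.* If both discs are terminal, they have the same sign by $(*)$. If only $D$ is terminal, it is disjoint from $E$, and its trace cannot lie in a discarded disc. Hence $(S/E)/D=S/D$.

If neither is terminal, there are three cases.

*The discs are disjoint.* Make both moves, omitting the second if its trace has been discarded. The result does not depend on the order.

*Their gaps share one endpoint.* Near $D\cup E$, the edge is an S-shaped arc crossing a disc of $S$ three times. Cancelling the first two crossings or the last two gives level isotopic surfaces.

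*Their gaps coincide.* Then $D\cup E$ is a disc with boundary on $S$. After we push across either of $D,E$, what remains of the other is a surgery disc. Moving along it gives the same result in both orders. That result is the sign of $D\cup E$ if $\partial(D\cup E)$ is essential. Otherwise it is $S$ with a disc replaced by a copy of $D\cup E$. ∎

## 3. Flattening

Let $\Sigma$ be transverse to $S$ and bound a union of disjoint balls in the interiors of tetrahedra. To *cut $S$ along $\Sigma$*, repeatedly move along a disc of $\Sigma$ bounded by an innermost curve of $S\cap\Sigma$. Place each new disc beside $\Sigma$, so that the number of curves drops. Stop on reaching a sign or a position disjoint from $\Sigma$.

**Lemma 3.** *If some curve of $S\cap\Sigma$ is essential in $S$, cutting ends in a sign, and some curve of $S\cap\Sigma$ has that sign on $S$.*

*Otherwise, let $S^\circ$ be the complement in $S$ of all discs bounded by these curves. Then cutting ends in $S^\circ$ capped off with discs beside $\Sigma$, and $S^\circ$ lies outside the balls.*

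*Proof.* An essential curve is never discarded. Each non-terminal move is an ambient isotopy fixing the retained part of $S$, so it preserves the signs of the retained curves. This proves the first statement.

If all the curves are inessential, the discs they bound in $S$ are nested or disjoint. Cutting replaces the maximal ones. The result is a position disjoint from $\Sigma$, and no position lies in a ball. ∎

A surface is *flat* if it meets the faces in arcs and the tetrahedra in discs. By Alexander's theorem, disjoint properly embedded discs in a ball cut it into balls, and they are determined up to isotopy by their boundaries. So a flat surface is determined by its intersection with $T^2$.

For generic $S$, let $\Sigma$ consist of one sphere just inside the boundary of each tetrahedron. The curves of $S\cap\Sigma$ are the *rim curves*. They form the frontier of a regular neighbourhood in $S$ of the graph $S\cap T^2$. Let $S^\flat$ be the result of cutting along this $\Sigma$, and put $\pm^\flat=\pm$.

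**Lemma 4.** *$S^\flat$ is a sign or a flat position, well defined up to normal isotopy. If $C$ is a small surgery disc, then $(S/C)^\flat=S^\flat$.*

*Proof.* If some rim curve is essential, then $S^\flat$ is the sign of a rim curve. Any two rim curves, equal or not, can be pushed apart, so by $(*)$ only one sign occurs.

Otherwise $S^\circ$ is a neighbourhood of one component $G$ of $S\cap T^2$. This component is not a circle in a face, because $S$ is not a sphere and $\partial S$ is normal. So $S^\flat$ is the flat surface that meets $T^2$ in $G$.

For the last statement, choose $\Sigma$ so that $C$ lies inside it. If all rim curves are inessential, then $\partial C$ lies in one of the discs of $S\setminus S^\circ$, and the move leaves $S^\circ$ unchanged. Suppose instead that some rim curve is essential. If $C$ is terminal, its sign is $S^\flat$ by $(*)$. If not, the move preserves the essential rim curves and their signs. ∎

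A *return* is an arc of a surface in a face with both ends on the same side of that triangle.

**Lemma 5.** *Let $F$ be a flat surface, possibly disconnected.*

(a) *If $F$ has no small edge disc, it is normal.*

(b) *If $F$ is a position, then $[F/E]$ is the same for all small edge discs $E$.*

*Proof.* We work in the tetrahedra before they are glued. Let $c$ be a curve of $F$ on the boundary of a tetrahedron $\Delta$. A *chord* of $c$ is a segment of an edge of $\Delta$ between consecutive points of $c$. It is *free* if its interior misses $F$. Two chords are *linked* if they belong to the same curve and have four distinct endpoints that alternate around it.

Since $F$ meets $\Delta$ in discs, which cut it into balls, the free chords are exactly the gaps of small edge discs. Each determines its disc up to isotopy. Unlinked free chords have discs that are disjoint away from $T^1$. We need two further facts.

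**(i)** *Every chord of $c$ either is free or contains a free chord of another curve.*

The chord and an arc of $c$ form a circle in $\partial\Delta$. Any other curve crosses this circle an even number of times. If it crosses at all, it has a chord inside the given one. An innermost such chord is free.

**(ii)** *If $c$ has no returns, then either $c$ bounds a triangle or quadrilateral and has no chords, or it has chords on both sides. In the second case it bounds an octagon or meets some edge at least three times.*

Each side of $c$ contains a vertex, and so does each of the two discs into which a chord divides a side. Otherwise an outermost chord would cut off a return. If $c$ meets an edge at least three times, it has adjacent chords on opposite sides. So suppose it meets each edge at most twice.

If one side contains just one vertex, that side has no chords, and $c$ has length 3. Otherwise $c$ separates vertices $a,b$ from vertices $x,y$. It meets each of $ab$ and $xy$ zero or two times, and each other edge once. A chord on $ab$ separates $x$ from $y$ within their side, which forces $c$ to meet $xy$. The converse holds by symmetry. So $c$ has length 4, or it has length 8 and one chord on each side. This proves (ii).

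An outermost return cuts off a free chord. So if there are no free chords, there are no returns, and by (i) no chords at all. Now (ii) gives (a).

For (b), join two free chords if they are unlinked. By Lemma 2 it suffices to show that the resulting graph is connected.

If there is a return, the chord cut off by an outermost one is linked with nothing, so the graph is connected. It is also connected if free chords occur on two different curves, in the same or different tetrahedra.

Suppose, then, that there are no returns and that all free chords belong to one curve $c$. By (i), every chord of $c$ is free. No other curve has a chord: by (ii) it would have one on a side not containing $c$, contrary to (i). Since $F$ is not almost normal, $c$ does not bound an octagon. By (ii), $c$ has chords on opposite sides that share an endpoint, and these are unlinked. Chords on the same side are disjoint arcs in a disc, so they are unlinked too. Hence the graph is connected. ∎

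## 4. Proof of Theorem 2

For $S$ a sign or a generic position, define
$$
e(S)=\begin{cases}
[S^\flat] & \text{if } S^\flat \text{ is low},\\
[S^\flat/E] & \text{if } S^\flat \text{ has weight } w \text{ and has a small edge disc } E,\\
\varnothing & \text{otherwise.}
\end{cases}
$$
This is well defined by Lemmas 4 and 5. Since $S^\flat$ is obtained from $S$ by moves, $e(S)=[S]$ whenever $S$ is low. By Lemma 4,
$$e(S/C)=e(S)\quad\text{for every small surgery disc } C.\tag{1}$$

**Lemma 6.** *If $D$ is a small edge disc of a generic position $S$, then $e(S)=[S/D]$.*

*Proof.* Let $D$ lie in the tetrahedron $\Delta$, with trace $\alpha$ and gap $g$. The frontier $\Sigma$ of a thin regular neighbourhood of $T^2\cup D$ consists of one sphere in each tetrahedron. We cut $S$ along $\Sigma$.

Each step uses a small surgery disc $C$ disjoint from $D$. If $S/C$ is low, then (1) and Lemma 2 give $e(S)=[S/C]=[S/D]$, and we are done. Otherwise the discarded disc misses $T^1$. Then $D$ survives and the two moves commute, so replacing $S$ by $S/C$ changes neither $e(S)$ nor $[S/D]$.

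By Lemma 3 we may therefore assume that $S$ is a neighbourhood of the graph $(S\cap T^2)\cup\alpha$, capped off with discs inside the tetrahedra. Every piece of $S$ is then a disc, except that the piece containing $\alpha$ may be an annulus spanned by $\alpha$. No face contains a circle of $S$, since the discs on its two sides would form a sphere.

If there is no annulus, then $S=S^\flat$, and the lemma follows from the definition of $e$.

If there is an annulus, let $F$ be the flat surface with $F\cap T^2=S\cap T^2$. The ends of $g$ lie on different discs of $F$ in $\Delta$. Up to normal isotopy, $S$ is $F$ with these two discs joined by a thin tube parallel to $g$, and $D$ is the strip between the tube and $g$. To see this, first match $D$ with the strip, together with the adjacent bands of the two surfaces. What remains is two systems of discs in a ball with the same boundary.

Since $S$ is not almost normal, $F$ is not normal. By Lemma 5(a), $F$ has a small edge disc $E$. If $E$ lies in $\Delta$, its gap there is not $g$, because the ends of its gap lie on a single disc of $F$. So we can take the tube and strip close enough to $g$ that they miss $E$ away from $T^1$.

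Let $C$ be a meridian disc of the tube. Either $C$ is terminal, or the move along it discards an end of $g$. In both cases $S/C$ is low. By (1) and two applications of Lemma 2,
$$e(S)=[S/C]=[S/E]=[S/D].\qquad∎$$

**Lemma 7.** *Level isotopic generic positions have the same value of $e$.*

*Proof.* By general position, a level isotopy is a sequence of normal isotopies and passages through a tangency with an interior face $f$. Normal isotopies preserve $e$. So it suffices to compare $S$ with $S'=\varphi(S)$, where $\varphi$ is a small push across $f$.

Precisely, let $f'$ be a parallel copy of $f$ with the same boundary, and let $N$ be the ball between them. The push $\varphi$ fixes the edges and the other faces, takes $f'$ to $f$, and takes $N$ into the tetrahedron beyond $f$. Thus a disc of $S$ inside $N$ is small, and so is its image.

Cut $S$ along a sphere just inside $\partial N$, and make the corresponding moves on $S'$. By (1), neither value of $e$ changes. If we reach a sign, we are done. So assume that $S$ meets $N$ in discs.

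If $S$ has a return in $f$ or $f'$, an outermost one gives a gap whose ends lie on one disc of $S\cap N$. So there is an edge disc $D$ in $N$. By Lemma 6,
$$e(S)=[S/D]=[S'/\varphi(D)]=e(S').$$

Otherwise the arcs in $f$ and $f'$ are normal, so they join the same pairs of points. Each pair of corresponding arcs bounds a disc of $S\cap N$, as does each circle in $f$ or $f'$. Apart from these trivial circles, the graphs $S\cap T^2$ and $\varphi^{-1}(S'\cap T^2)$ are therefore isotopic in $S$, fixing $S\cap T^1$.

Hence the essential rim curves of $S$ and $S'$ correspond, with their signs. If there are none, the components $G$ in the proof of Lemma 4 correspond and are normally isotopic. In both cases $S^\flat=S'^\flat$. ∎

By Lemma 7, $e$ is a function on the vertices of $\Gamma$ of weight at most $w$. Every disc can be made small, so (1) and Lemma 6 show that $e$ agrees on adjacent vertices. The two signs are joined through such vertices. Therefore
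$$[+]=e(+)=e(-)=[-].$$
This contradiction proves Theorem 2. ∎

## 5. Proof of Theorem 1

We recall the definitions from [B1, §3]. A *$\partial$-compression body* $W$ is made from $H\times I$ as follows. Attach 2-handles and half 2-handles along disjoint curves and arcs in $H\times\{1\}$, at least one of them essential, and cap off any spheres. The remaining non-disc components of the surgered surface form $\partial_-W$. The rest of $\partial W$, apart from $H=H\times\{0\}$, is $\partial_0W$.

A *$\partial$-Heegaard splitting* is a decomposition $M=W\cup_HW'$ into two such bodies, and $\partial_-M=\partial_-W\cup\partial_-W'$. The surface $H$ is connected. When it is closed, this is an ordinary Heegaard splitting.

A $\partial$-compressing disc that misses $\partial_-M$ is *honest* if its arc in $\partial M$ is essential in $\partial M$ cut along $\partial H$. The splitting is *quasi-strongly irreducible* if every compressing or honest disc in $W$ meets every such disc in $W'$.

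Put $Q=W\cap\partial M$ and $Q'=W'\cap\partial M$. Turning the handles upside down shows that $W$ is obtained from a collar of $Q$ and some balls by attaching 1-handles. (The half handles supply bands of $Q$.) It follows that:

- $W$ is irreducible;
- $Q$ is incompressible in $W$;
- either $H$ compresses in $W$, or $W$ is a collar of $Q$.

The same holds for $W'$. If $H$ lay in a ball in $\operatorname{int}M$, the boundary of that ball would also bound a ball in $W$ or $W'$. Then $M=S^3$, which is excluded.

Call a gap in $\partial M$ *trivial* if it cuts a disc off $Q$ or $Q'$. A terminal disc with a non-trivial gap has essential trace, because $Q$ and $Q'$ are incompressible. So it is honest. Also, discs on opposite sides that meet only on $\partial H$ can be pushed apart.

Thus, when no gap is trivial, quasi-strong irreducibility gives the second half of $(*)$. To apply Theorem 2, it remains to isotope $H$ so that $\partial H$ is normal, no gap is trivial, and both sides have terminal discs.

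**Case 1: $H$ compresses on both sides.** Every curve of $\partial H$ is essential in $\partial M$. Otherwise an innermost one would give a compressing disc disjoint from a compressing disc on the other side.

Isotope $H$ to minimise $|\partial H\cap T^1|$. Pushing across the disc cut off by a trivial gap would lower this number. So no gap is trivial and $\partial H$ is normal. Theorem 2 applies.

**Case 2: one side, say $W'$, is a collar.** Its essential handle is a half handle, so $H$ has an essential arc. Since $\partial_-M$ is closed, every essential arc of $H$ is the trace of an honest disc in $W'$. The same cannot be true in $W$, so $H$ has a compressing disc in $W$. Its boundary $\delta$ meets every essential arc.

It follows that each curve of $\partial H$ is parallel to $\delta$. So each bounds a disc in $W$, and hence in $Q$. Moreover, either $H$ is an annulus or $\partial H$ is connected.

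If $H$ is an annulus, then $Q'$ and two discs form a sphere, so $M$ is a ball. The boundary-parallel annulus $H$ is isotopic to two parallel vertex-linking discs joined by a tube along an edge. This surface is almost normal.

If $\partial H$ is connected, it bounds a disc in a component $X$ of $\partial M$, and the complement $Q'$ has positive genus. Let $K$ be a maximal contractible subcomplex of $X$ containing all the vertices of $X$. Isotope $H$ so that the disc is a regular neighbourhood of $K$.

The gaps in $\partial M$ are now the middle parts of the edges of $X$ outside $K$. There is at least one, and it gives a terminal disc in the collar $W'$. If some gap were trivial, an outermost one would lie on a face whose other two sides are in $K$. Adding that face and edge to $K$ would contradict maximality. So no gap is trivial, $\partial H$ is normal, and Theorem 2 applies. ∎

## 6. Two complements

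### Thin decompositions

The proof also gives the simultaneous version for Scharlemann–Thompson thin decompositions [B1, Corollary 8.10].

**Corollary 3.** *Let $M\neq S^3$, and let $P\subset M$ be a closed, two-sided, incompressible surface with no sphere components. Let $H_i$ be strongly irreducible Heegaard surfaces of distinct components $M_i$ of $M$ cut along $P$. Then $P\cup\bigcup H_i$ can be isotoped so that $P$ is normal and each $H_i$ is almost normal.*

*Proof.* By Haken's theorem [H], such a surface $P$ in an irreducible manifold is isotopic to a normal surface. Fix it in that position.

Each $M_i$ is irreducible, and $H_i$ satisfies the hypotheses of Theorem 2 in it. Run §§2–4 inside $M_i$, replacing the tetrahedra and faces by the balls and discs into which $P$ cuts them. The shapes of the cells were used only twice.

Lemma 7 uses that normal arcs are determined by their endpoints, which remains true.

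For Lemma 5, regard a flat surface in $M_i$ as a flat surface in $M$. The curves of $P$ have no chords, so the parity argument in (i) shows that $P$ misses every chord. The small edge discs can therefore be chosen in $M_i$, and the lemma holds as before. ∎

### The condition on $\partial_-M$

Some condition is necessary. Take the surface in [B1, Example 4.1] made by tubing two parallel annuli. It is a quasi-strongly irreducible splitting surface of a solid torus, with four longitudinal boundary curves and with $\partial_-M$ a pair of annuli. Twisting along a meridian disc gives such surfaces with infinitely many boundary slopes.

Now fix a triangulation with one vertex on the boundary torus. By Jaco and Sedgwick [JS, §3], only finitely many slopes occur on the boundaries of normal and almost normal surfaces. Allowing Bachman's band does not help, since cutting the band leaves a normal surface with at least two of the four curves. So infinitely many of these surfaces cannot be made almost normal.
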